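\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Fam}{\mathfrak{F}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmL}{Theorem L}
\newtheorem*{thmP}{Theorem P}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Only linear reinforcement preserves recurrence]{Only linear edge reinforcement\\ preserves recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

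\begin{document}

\begin{abstract}
On the half-line with constant initial weights, no non-decreasing edge reinforcement makes the random walk transient. We determine the reinforcement schemes for which this remains true on all recurrent graphs of bounded degree. Apart from the reciprocally summable schemes, which trap the walk, only the linear ones have this property. For every other scheme, however strong and however close to linear, we construct a graph of bounded degree and almost linear growth on which simple random walk is recurrent and the reinforced walk is almost surely transient. The classification extends to families of schemes with heterogeneous initial weights.
\end{abstract}

\maketitle

\section{Introduction}

An edge-reinforced random walk chooses each step with probability proportional to edge weights that depend on how often the edges have been used. The best understood case is the linearly edge-reinforced random walk (LERRW) of Coppersmith and Diaconis \cite{CD}, in which each traversal adds the same amount to the weight. This walk is a mixture of reversible Markov chains, and that representation underlies the proofs that it is recurrent for small initial weights on graphs of bounded degree \cite{ACK,ST} and for all constant initial weights on $\Z^2$ \cite{MR,SZ}. Other reinforcement schemes have no such representation in general. See \cite{Kozma} for a survey.

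A walk that prefers the edges it has already used would seem to be at least as recurrent as the walk without reinforcement. Davis \cite{Davis89,Davis90} confirmed this on the half-line when the initial weights do not grow too fast, and showed that it can fail when they do. Akahori, Collevecchio and Takei \cite{ACT} studied this loss of recurrence as a competition between the initial weights and the strength of the reinforcement. We take up the question behind these works on general graphs: \emph{which reinforcement schemes preserve recurrence?}

We give a complete answer. The linear schemes preserve recurrence, by a theorem of Poudevigne \cite{Pou}, and we prove that no other non-decreasing scheme does. Unless it traps the walk, a non-linear scheme makes it transient on some recurrent graph, even when all initial weights are equal and the degrees are bounded.

The proof has two steps. We first show that any departure from linearity makes the first excursion through a suitable finite graph more likely in one direction than in the other. We then arrange copies of this graph along a narrow skeleton without short cycles, and use a Peierls argument to show that the walk escapes.

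\subsection{Edge-reinforced random walks on general graphs}

All graphs are connected and locally finite, and have no loops or multiple edges. A \emph{scheme} is a sequence $(f(\ell)\colon \ell\in\Z_+)$ of positive numbers. It is \emph{linear with slope} $\kappa\ge 0$ if $f(\ell)=f(0)+\kappa\ell$ for all $\ell$. In particular, constant schemes count as linear.

Let every edge $e$ of a graph $G$ carry a scheme $f(\cdot,e)$. The \emph{edge-reinforced random walk} (ERRW) $\X=(X_n)$ starts at a given vertex and moves as follows. Let $\phi_n(e)$ be the number of traversals of $e$, in either direction, by time $n$. Put $w_n(e)=f(\phi_n(e),e)$ and $\Fcal_n=\sigma(X_0,\dots,X_n)$. Then, for $y\sim X_n$,
\[
\P(X_{n+1}=y\mid\Fcal_n)=\frac{w_n(\{X_n,y\})}{\sum_{z\sim X_n}w_n(\{X_n,z\})}.
\]
The walk is \emph{recurrent} if it visits every vertex infinitely often, and \emph{transient} if it visits every vertex finitely often. As in \cite{ACT}, it is \emph{initially recurrent} if the Markov chain with conductances $f(0,e)$ is recurrent. It is \emph{homogeneous} if all edges carry the same scheme $\bdelta=(\delta_\ell)$. A homogeneous walk is initially recurrent exactly when simple random walk on $G$ is recurrent.

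Three known results describe the situation.

\begin{thmD}[Davis \cite{Davis89,Davis90}; see also {\cite[Table I]{ACT}}]
Let $G=\Z_+$ and let all schemes be non-decreasing. If $\sum_e f(0,e)^{-2}=\infty$, and $\sum_\ell 1/f(\ell,e)=\infty$ for every $e$, then $\X$ is recurrent a.s.
\end{thmD}

\begin{thmL}[Limic and Tarr\`es \cite{LT}, Cotar and Thacker \cite{CT}]
If $\sum_\ell 1/\delta_\ell<\infty$, then on any infinite graph of bounded degree the homogeneous ERRW a.s.\ ends up traversing a single edge.
\end{thmL}

\begin{thmP}[Poudevigne \cite{Pou}]
Suppose that $f(\ell,e)=f(0,e)+\kappa\ell$ for all $\ell$ and $e$, where $\kappa\ge0$ does not depend on $e$. If $\X$ is initially recurrent, then it is recurrent a.s.
\end{thmP}

Table I collects these statements for a homogeneous walk with non-decreasing $\bdelta$.

\begin{center}
{\bf TABLE I}\\[2mm]
\begin{tabular}{|c||c|c|}\hline
 & $\Z_+$ & recurrent graphs\\
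 & & of bounded degree\\ \hline\hline
$\sum 1/\delta_\ell<\infty$ & one edge a.s. & one edge a.s.\\ \hline
$\bdelta$ linear & recurrent a.s. & recurrent a.s.\\ \hline
all other $\bdelta$ & recurrent a.s. & ??\\ \hline
\end{tabular}
\end{center}

\medskip
For the last entry, the closest results concern the once-reinforced walk, for which $\delta_1=\delta_2=\cdots$. Sellke \cite{Sellke} proved its recurrence on the two-rail ladder, and on wider ladders for weak reinforcement. Kious, Schapira and Singh \cite{KSS}, building on work of Vervoort, proved recurrence on $\Z\times\Gamma$, with $\Gamma$ finite, for strong reinforcement. They point out that cycles could in principle create a drift towards infinity. Transience of the once-reinforced walk has been proved on various graphs that are themselves transient; see for instance \cite{CKS,EK}.

Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} showed that a bounded, increasing, adaptive change of conductances can make the walk on $\Z^2$ transient. Their rule is designed for this purpose and is not a homogeneous reinforcement. Conductances that increase on a deterministic schedule are studied in \cite{LiPark,Mou}. We know of no earlier result that addresses the last entry of Table I for a general scheme.

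\section{Main results}

Monotonicity plays no role in our construction. We only need
\begin{equation}\label{eq:ND}
\sum_{\ell=0}^\infty\frac{1}{\max_{j\le\ell}\delta_j}=\infty .
\end{equation}
This holds for every bounded scheme. For a non-decreasing scheme it is the negation of the hypothesis of Theorem L. We write $B(o,r)$ for the ball of radius $r$ around a vertex $o$.

\begin{theorem}\label{thm:main}
Let $\Fam$ consist of either
\begin{itemize}
\item[(a)] a single scheme $\bdelta$ that satisfies \eqref{eq:ND} and is not linear, or
\item[(b)] two linear schemes with different slopes.
\end{itemize}
For every $\gamma\in(0,1]$ there is an infinite graph $G$ of bounded degree, with a scheme from $\Fam$ on each edge, such that:
\begin{itemize}
\item[1)] $|B(o,r)|\le Cr^{1+\gamma}$ for some vertex $o$, some $C<\infty$ and all $r\ge1$;
\item[2)] the ERRW on $G$ is initially recurrent;
\item[3)] from any starting vertex, the ERRW on $G$ is transient a.s.
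\end{itemize}
\end{theorem}

Thus \emph{every} scheme in the last row of Table I is transient on some recurrent graph of bounded degree. Together with Theorem P this gives the following classification.

\begin{corollary}\label{cor:class}
Let $\Fam$ be any non-empty set of non-decreasing schemes, each with $\sum_\ell1/f(\ell)=\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] On every graph, every initially recurrent ERRW with schemes from $\Fam$ is recurrent a.s.
\item[(ii)] The same holds on every graph of bounded degree.
\item[(iii)] All schemes in $\Fam$ are linear, with a common slope.
\end{itemize}
\end{corollary}

Rolles \cite{Rolles} characterized linear reinforcement through partial exchangeability. Corollary \ref{cor:class} characterizes it by the long-time behaviour of the walk alone. If the bound on the degrees is dropped, one graph suffices to test all schemes.

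\begin{theorem}\label{thm:univ}
There is a graph $G^*$, recurrent for simple random walk, with the following property. For every $\bdelta$ satisfying \eqref{eq:ND}, the homogeneous ERRW on $G^*$ is recurrent a.s.\ if $\bdelta$ is linear, and transient a.s.\ otherwise.
\end{theorem}

\begin{example}
Theorem \ref{thm:main}(a) applies to once-reinforcement of any strength, to $\delta_\ell=1+b\ell^\rho$ with $b>0$ and $\rho\in(0,1)$, and to $\delta_\ell=1+b\ell\log(1+\ell)$. It applies to the down-only schemes $\delta_{2k}=\delta_{2k+1}=(k+1)^\rho$, $\rho\in(0,1]$, of \cite{ACT}, and to the self-repelling schemes $\delta_\ell=e^{-b\ell}$.

It also applies when a single term of $\delta_\ell=1+\ell$ is changed by an arbitrarily small amount. Such a change turns a walk that is recurrent on $G^*$ into one that is transient.

Part (b) shows that even the factor type reinforcement $f(\ell,e)=(1+\ell)f(0,e)$ can destroy recurrence as soon as the initial weights take two values.
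\end{example}

\begin{remark}
The degree bound in Theorem \ref{thm:main} depends on $\Fam$ and $\gamma$, and the graph is not periodic. We do not decide recurrence on $\Z^2$ or on $\Z\times\Gamma$, and we do not address the half-line with growing initial weights. What the theorem says about $\Z^2$ is that, for a non-linear scheme, recurrence cannot follow from bounded degree, volume growth and recurrence of simple random walk alone.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

Fix $\Fam$ as in the theorem and put $f^*(\ell)=\max\{f(j)\colon f\in\Fam,\ j\le\ell\}$. In both cases $\sum_\ell1/f^*(\ell)=\infty$. We use the following standard fact, which is proved in the Appendix.

\begin{lemma}\label{lem:dich}
On any graph with schemes from $\Fam$, the ERRW is a.s.\ either recurrent or transient. In particular, it is recurrent a.s.\ if the graph is finite.
\end{lemma}

\subsection{A finite graph with a preferred direction}

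\begin{definition}
A \emph{cell} is a finite graph $H$, with a scheme from $\Fam$ on each edge, whose vertices are split into non-empty sets $U^-$, $I$, $U^+$ such that:
\begin{itemize}
\item $|U^-|=|U^+|$, and no edge has both ends in $U^-\cup U^+$;
\item $I$ induces a connected graph;
\item every permutation of $U^-$, or of $U^+$, that fixes all other vertices preserves the edges and their schemes.
\end{itemize}
The vertices of $U^-\cup U^+$ are the \emph{ports} of $H$.
\end{definition}

Start the ERRW on $H$ at a port $u$ and condition its first step to go to $x$. By Lemma \ref{lem:dich} it returns to the set of ports. Let $q(u,x)$ be the probability that the first return is on the side opposite to $u$. Since $I$ is connected, $q(u,x)>0$. Define the \emph{passage rates}
\[
c^{\pm}(H)=\sum_{x\sim u}f(0,\{u,x\})\,q(u,x),\qquad u\in U^{\mp}.
\]
They do not depend on the choice of $u$ within its side. Without reinforcement, reversibility gives $c^+=c^-$.

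\begin{proposition}\label{prop:bias}
There is a cell with $c^+\ne c^-$.
\end{proposition}

\begin{proof}
In case (b), let the schemes be $a_1+\kappa_1\ell$ and $a_2+\kappa_2\ell$. Take a path of two edges, one with each scheme, and let its endpoints be the ports. The two passage rates are $a_1a_2/(a_1+a_2+\kappa_i)$ for $i=1,2$, and they differ.

In case (a), normalize $\delta_0=1$ and write
\[
\delta_\ell=1+\kappa\ell+\eps_\ell,\qquad \kappa=\delta_1-1 .
\]
Then $\eps_0=\eps_1=0$, and $\eps_\ell\neq0$ for some $\ell$. Let $I$ be the complete graph on $\{1,2\}$ or on $\{1,2,3\}$, and let $|U^\pm|=p$ be large. Join the vertex $1$ to all of $U^-$, and join the other vertices of $I$ to all of $U^-\cup U^+$. The number $A_i$ of ports adjacent to $i$ is then $A_1=p$, and $A_i=2p$ for $i\ge2$.

\smallskip
\emph{Step 1: a formula for $c^+-c^-$.}
Let $\sigma=(\sigma_0,\dots,\sigma_s)$ be a path in $I$ with $\sigma_0\neq\sigma_s$, and let $\bar\sigma$ be its reversal. Let $\pi(\sigma)$ be $A_{\sigma_0}$ times the probability that the walk, having entered $\sigma_0$ from a port, follows $\sigma$ and then steps to a port.

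Excursions that enter and leave $I$ through $I\setminus\{1\}$ contribute equally to $c^+$ and $c^-$, by symmetry. An excursion that enters at $1$ and leaves from $j\ge2$ ends in $U^+$ with probability $1/2$. An excursion that leaves from $1$ ends in $U^-$. Therefore
\begin{equation}\label{eq:diff}
c^+-c^-=\frac1{2p}\sum_{\sigma\colon\sigma_0=1\neq\sigma_s}\big(\pi(\sigma)-\pi(\bar\sigma)\big).
\end{equation}

Let $\phi_t(e)$ count the traversals of an edge $e$ of $I$ in the first $t$ steps of $\sigma$. Suppose that time $t$ is the $v_t$-th visit of $\sigma$ to $\sigma_t$, and put
\[
E_t=\sum_{e\subset I,\ e\ni\sigma_t}\eps_{\phi_t(e)},\qquad
W(\sigma)=\prod_{e\subset I}\ \prod_{\ell<\phi_s(e)}\delta_\ell .
\]
Counting the entrance from the port, the edges at $\sigma_t$ have been traversed $2v_t-1$ times in total at time $t$. Hence
\begin{equation}\label{eq:pi}
\pi(\sigma)=\frac{A_{\sigma_0}A_{\sigma_s}W(\sigma)}
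{\prod_{t=0}^s\big(A_{\sigma_t}+|I|-1+\kappa(2v_t-1)+E_t\big)} .
\end{equation}
Reversal changes neither the numerator nor the collection of pairs $(\sigma_t,v_t)$. Call $\sigma$ \emph{balanced} if each pair $(\sigma_t,v_t)$ comes with the same value of $E_t$ in $\sigma$ and in $\bar\sigma$. For a balanced path, $\pi(\sigma)=\pi(\bar\sigma)$.

For a fixed path of length $s$, expanding \eqref{eq:pi} as $p\to\infty$ gives
\[
\pi(\sigma)-\pi(\bar\sigma)=\Pi(\sigma)\big(R(\bar\sigma)-R(\sigma)\big)+O(p^{-s-1}),
\]
where
\[
\Pi(\sigma)=\frac{A_{\sigma_0}A_{\sigma_s}W(\sigma)}{\prod_{t=0}^sA_{\sigma_t}},\qquad
R(\sigma)=\sum_{t=0}^s\frac{E_t}{A_{\sigma_t}} .
\]
Note that $\Pi(\sigma)$ is a positive constant times $p^{1-s}$. In particular the difference $\pi(\sigma)-\pi(\bar\sigma)$ is $O(p^{-s})$.

For fixed $n$, an excursion makes $n+2$ or more steps inside $I$ with probability $O(p^{-n-2})$. So paths of length at least $n+2$ contribute $O(p^{-n-1})$ to the sum in \eqref{eq:diff}, as do the paths of length $n+1$. If all paths of length less than $n$ in that sum are balanced, we obtain
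\begin{equation}\label{eq:lead}
2p\,(c^+-c^-)=\sum_{\sigma\colon s=n}\Pi(\sigma)\big(R(\bar\sigma)-R(\sigma)\big)+O(p^{-n-1}).
\end{equation}
It suffices to choose $I$ and $n$ so that the sum in \eqref{eq:lead} is a non-zero constant times $p^{-n}$.

\smallskip
\emph{Step 2: $\eps_n\ne\eps_{n-1}$ for some odd $n$.}
Take the smallest such $n$, and $I=\{1,2\}$. There is one path from $1$ to $2$ of each odd length. At the $v$-th visits to $1$ and $2$, the values of $E_t$ are $\eps_{2v-2}$ and $\eps_{2v-1}$ respectively, and reversal exchanges them. Hence the paths of length less than $n$ are balanced. For the path of length $n$,
\[
R(\bar\sigma)-R(\sigma)=(\eps_n-\eps_{n-1})\Big(\frac1{A_1}-\frac1{A_2}\Big)=\frac{\eps_n-\eps_{n-1}}{2p}\ne0 .
\]

\smallskip
\emph{Step 3: $\eps_{2i+1}=\eps_{2i}$ for all $i$.}
Let $k$ be the smallest index with $\eps_k\ne0$. Then $k$ is even and $k\ge2$. Take $I=\{1,2,3\}$ and $n=k+2$. Consider a path $\sigma$ of length at most $n$ with $\sigma_0=1\ne\sigma_s$.

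If no edge is traversed $k$ times, then all $E_t$ vanish and $\sigma$ is balanced. Otherwise, let $e$ be traversed at least $k$ times, and let $h$ be the vertex of $I$ outside $e$.

Suppose first that $h$ is not an inner vertex of $\sigma$. Then $\sigma$ consists of consecutive traversals of $e$, with at most one additional step at the beginning or at the end. That step does not affect any $E_t$, because $\eps_1=0$. If the number of traversals of $e$ is even, they form a palindrome. If it is odd, reversal exchanges $\eps_{2v-2}$ and $\eps_{2v-1}$, which are equal. In both cases $\sigma$ is balanced.

Suppose now that $h$ is an inner vertex of $\sigma$. Then $\sigma$ has length exactly $k+2$, traverses $e$ exactly $k$ times, and visits $h$ once. Since $k$ is even and $\sigma$ is not closed, the passage through $h$ leads from one end of $e$ to the other, and $\sigma$ itself joins the two ends of $e$. Thus $e=\{1,j\}$ with $j\in\{2,3\}$.

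For each $j$ there are $k+1$ such paths, according to the position of the passage through $h$, and they all have the same value of $\Pi$. We have $E_t=\eps_k$ at the visits to $1$ or $j$ that follow the last traversal of $e$, and $E_t=0$ otherwise. So $R(\sigma)=\eps_k/A_j$, except that $R(\sigma)=\eps_k/A_1+\eps_k/A_j$ when the passage through $h$ comes last. The same holds for the reversed paths with $1$ and $j$ exchanged. Summing over the $k+1$ paths,
\[
\sum\big(R(\bar\sigma)-R(\sigma)\big)=k\,\eps_k\Big(\frac1{A_1}-\frac1{A_j}\Big)=\frac{k\,\eps_k}{2p}.
\]
The contributions of $j=2$ and $j=3$ have the same sign, so the sum in \eqref{eq:lead} is again a non-zero constant times $p^{-n}$.
\end{proof}

\subsection{Amplifying the bias}

Let $U$ and $U'$ be two disjoint sets, each as large as one side of a cell $H$. An \emph{$m$-bundle of $H$ from $U$ to $U'$} consists of $m$ copies of $H$ with disjoint interiors, in each of which $U^-$ is identified with $U$ and $U^+$ with $U'$.

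In a graph made of bundles, an \emph{excursion} is the part of the walk between two consecutive visits to the set of all ports. It stays in one cell, and it is a.s.\ finite by Lemma \ref{lem:dich}. It \emph{crosses} the bundle if it ends on the side opposite to its start. A cell is \emph{touched} once one of its edges has been traversed.

\begin{lemma}\label{lem:fresh}
Fix a cell $H$ and integers $L,N$. Let $U$ be a side of at most five $m$-bundles of $H$, with no other edges at $U$, and let $m\,d_U$ be the total initial weight at a vertex of $U$. Suppose that the walk is making its $j$-th visit to $U$, with $j\le N$, and that at most $L$ cells of these bundles are touched. Then, given the past, the next excursion crosses a given one of these bundles with probability
\[
\frac{c^{\pm}(H)}{d_U}+O(1/m).
\]
The sign is $+$ for a bundle from $U$ and $-$ for a bundle to $U$. The implied constant depends only on $H$, $L$ and $N$.
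\end{lemma}

\begin{proof}
The edges at the current vertex have been traversed at most $2N$ times. Those in touched cells therefore have total weight $O(1)$, and the others have their initial weights. So the total weight at the current vertex is $m\,d_U+O(1)$, and a touched cell is entered with probability $O(1/m)$. An excursion into an untouched cell has the law used to define $q$. Each of the $m-O(1)$ untouched cells of the given bundle is thus crossed with probability $c^\pm(H)/(m\,d_U+O(1))$.
\end{proof}

\begin{proposition}\label{prop:amp}
For every $\eta>0$ there is a cell with $c^-\le\eta\,c^+$.
\end{proposition}

\begin{proof}
Take $H$ from Proposition \ref{prop:bias}. Exchanging its sides if necessary, we may assume that $\lambda:=c^-(H)/c^+(H)<1$. Choose $s\ge2$ with $\lambda^s<\eta$. Take disjoint sets $U_0,\dots,U_s$ and put an $m$-bundle of $H$ from $U_{i-1}$ to $U_i$, for $1\le i\le s$. The result is a cell $H_m$ with sides $U_0$ and $U_s$.

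Suppose that the first excursion from $U_0$ has crossed to $U_1$. Record the index $i$ at each later visit to $\bigcup_iU_i$, until it equals $0$ or $s$. By Lemma \ref{lem:fresh}, as $m\to\infty$ any fixed number of steps of this sequence converges in law to a lazy nearest-neighbour walk, whose up and down probabilities are in the ratio $1:\lambda$. The limiting walk is absorbed a.s., so the absorption probabilities converge too. The same holds from the other end. The gambler's ruin formula gives
\[
\frac{c^+(H_m)}m\to c^+(H)\,\frac{1-\lambda}{1-\lambda^s},\qquad
\frac{c^-(H_m)}m\to c^-(H)\,\frac{\lambda^{s-1}(1-\lambda)}{1-\lambda^s}.
\]
Hence $c^-(H_m)/c^+(H_m)\to\lambda^s<\eta$.
\end{proof}

\subsection{The graph, and proof of parts 1) and 2)}

We first build a skeleton, by a greedy procedure in the spirit of Erd\H{o}s and Sachs \cite{ES}. For $n\ge1$ put
\[
g_n=1+\lfloor\gamma\log_5n\rfloor,\qquad M_n=5^{g_n+1}\le25\,n^\gamma .
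\]

\begin{lemma}\label{lem:skel}
There is a graph $\mathbb{S}$ whose vertex set is a disjoint union of levels $V_0,V_1,\dots$, with edges only between consecutive levels, such that:
\begin{itemize}
\item $V_0$ is a single vertex, and $|V_n|\le M_n$ for $n\ge1$;
\item each vertex of $V_n$ has exactly two neighbours in $V_{n+1}$, its \emph{children};
\item each vertex of $V_{n+1}$ has one, two or three neighbours in $V_n$, its \emph{parents};
\item every cycle whose highest level is $n$ has more than $g_n$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the levels up to $n-1$ have been built. Take $M_n$ new vertices and add the $2|V_{n-1}|$ edges one at a time. When adding an edge at $x\in V_{n-1}$, choose a new vertex that has fewer than three parents and is at distance greater than $g_n$ from $x$ in the current graph.

Such a vertex exists. At most $2M_n/3$ new vertices have three parents. All degrees are at most $5$, so fewer than $5^{g_n+1}/4=M_n/4$ vertices lie within distance $g_n$ of $x$.

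Let $V_n$ be the set of new vertices that receive an edge. The bound on the length of a cycle follows by considering the last of its edges to be added.
\end{proof}

Given a cell $H$ and $m\in\N$, define $G(H,m)$ as follows. Replace each vertex $x$ of $\mathbb S$ by a set $U_x$ of ports. Whenever $y$ is a child of $x$, put an $m$-bundle of $H$ from $U_x$ to $U_y$. We say that $U_x$ is at level $n$ if $x\in V_n$. Let $o$ be a port at level $0$.

The graph $G(H,m)$ has bounded degree. The ball $B(o,r)$ does not reach beyond level $r$, so it has $O(r^{1+\gamma})$ vertices. The edges that join the ports at level $n$ to the cells above them form a cutset separating $o$ from infinity. These cutsets are disjoint, and the $n$-th has total initial weight $O(n^\gamma)$. Since $\gamma\le1$, the Nash-Williams criterion \cite[Section 2.5]{LP} shows that the walk is initially recurrent. Thus parts 1) and 2) hold for all $H$ and $m$.

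\subsection{Proof of part 3)}

We prove slightly more, for use in Theorem \ref{thm:univ}.

\begin{proposition}\label{prop:trans}
There are $H$ and $m$ such that the ERRW on $G(H,m)$ is transient a.s., from any starting vertex. This remains true if another graph with schemes from $\Fam$ is attached to $G(H,m)$ at the single vertex $o$.
\end{proposition}

As for excited random walk \cite{BW}, the bias is available only where the graph has been used little. We shall make no assumption on what the walk does at heavily visited places.

\medskip
\noindent\emph{Choice of the parameters.}
They are chosen in the following order.
\begin{itemize}
\item Put $\theta=5^{-2-2/\gamma}$ and $\eps=(\theta/50)^{12}$. Choose $t$ with $2e^{-t}\le\eps$, and put $\eta=\eps/(16(t+1))$.
\item Take a cell $H$ with $c^-\le\eta c^+$. Let $\alpha>0$ be the smallest of its probabilities $q(u,x)$. Let $d$ be the total initial weight in $H$ at a vertex of $U^-$ plus that at a vertex of $U^+$.
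\item Put $\beta=c^+/(4d)$ and $N=\lceil t/\beta\rceil$.
\item Choose $K$ such that $(1-\alpha)^K\le1/2$ and $5\,\P(\mathrm{Bin}(K,\alpha)\le N)\le\eps$. Put $L=6K+N$.
\end{itemize}
For $x\notin V_0$ we have $d\le d_{U_x}\le3d$. Call an excursion from $U_x$ \emph{regular} if it is one of the first $N$ excursions from $U_x$ and, when it starts, at most $L$ of the cells containing $U_x$ are touched. By Lemma \ref{lem:fresh} we can fix $m$ so large that, given the past, a regular excursion from $U_x$
\begin{equation}\label{eq:reg}
\begin{aligned}
&\text{ends at a given child of $x$ with probability at least }\beta,\\
&\text{ends at a parent of $x$ with probability at most }4c^-/d\le16\eta\beta .
\end{aligned}
\end{equation}
Here ``ends at $y$'' means that it ends in $U_y$.

\medskip
Let $\tau_n$ be the time of the first visit to a port at level $n$. We consider only $n\geq2$ so large that the walk must visit level $n-1$ before it can enter any cell above that level. Let $\mathcal A_n$ be the event that $\tau_n<\infty$ and that at most $K$ cells between levels $n-1$ and $n$ are touched at time $\tau_n$.

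\begin{lemma}\label{lem:escape}
On $\mathcal A_n$, with conditional probability at least $1/2$ given $\Fcal_{\tau_n}$, the walk never visits a port at level $n-1$ after time $\tau_n$.
\end{lemma}

\begin{proof}
We work conditionally on $\Fcal_{\tau_n}$, on the event $\mathcal A_n$, and consider only excursions that start at time $\tau_n$ or later. An excursion is \emph{fresh} if its cell was untouched when it started.

\smallskip
\emph{Step 1: bad vertices.}
A vertex $x$ of $\mathbb S$ at level $n$ or higher is \emph{bad} if at least one of the following occurs.
\begin{itemize}
\item[(B1)] For some neighbour $y$ of $x$, there are at least $K$ fresh excursions from $U_y$ into the bundle between $x$ and $y$, and at most $N$ of the first $K$ end at $x$.
\item[(B2)] Some regular excursion from $U_x$ ends at a parent of $x$.
\item[(B3)] There are $N$ regular excursions from $U_x$, and for some child of $x$ none of them ends at that child.
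\end{itemize}
For each $i\in\{1,2,3\}$ and each finite set $S$ of such vertices,
\begin{equation}\label{eq:prod}
\P\big(\text{every $x\in S$ satisfies (B$i$)}\big)\le\eps^{|S|}.
\end{equation}
To see this, fix $i$. For (B1) and (B3), also fix the neighbour or child associated with each $x\in S$. The conditions for different vertices $x$ then concern different excursions, so Lemma \ref{lem:coup} in the Appendix compares them with independent Bernoulli trials. Given its first step, a fresh excursion crosses its bundle with probability at least $\alpha$. Regular excursions satisfy \eqref{eq:reg}. After summing over the choices of neighbours or children, the factors obtained for each vertex are at most
\[
5\,\P(\mathrm{Bin}(K,\alpha)\le N),\qquad 16\eta\beta N,\qquad 2(1-\beta)^N
\]
respectively. Each is at most $\eps$, since $t\le\beta N\le t+1$. This proves \eqref{eq:prod}.

Suppose that $x$ is not bad, and consider the $j$-th visit to $U_x$, where $j\le N$. As (B1) fails, each neighbour has by then sent fewer than $K$ fresh excursions into its bundle with $x$. Otherwise $U_x$ would already have been visited more than $N$ times. So at most $K+5K+N=L$ cells containing $U_x$ are touched, and the excursion now starting is regular. As (B2) and (B3) fail too, we conclude:
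\begin{equation}\label{eq:good}
\begin{gathered}
\text{if $x$ is not bad, the walk moves from $x$ to each of its children}\\
\text{before it can move from $x$ to a parent.}
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: a return requires many bad vertices.}
Let $Y_0,Y_1,\dots$ be the vertices of $\mathbb S$ at which the successive excursions start, beginning at time $\tau_n$. Thus $Y_0\in V_n$, and consecutive terms are equal or adjacent. Let $T$ be the first step at which $Y$ either moves to level $n-1$, or uses an edge of $\mathbb S$ for the first time and arrives at a vertex that it has already visited. It suffices to show that $\P(T<\infty)\le1/2$.

Suppose that $T<\infty$. The vertices and edges used by $Y_0,\dots,Y_{T-1}$ form a tree $\mathcal T$ contained in the levels $n$ and higher. Let $F$ be the set of vertices from which $Y$ moves to a parent during its first $T$ steps.

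If $x\in F$ is not bad, then by \eqref{eq:good} the walk $Y$ moved from $x$ to each child and later came back to $x$, all within $\mathcal T$. In a tree it must come back along the same edge. Hence
\begin{equation}\label{eq:children}
\begin{gathered}
\text{if $x\in F$ is not bad, both its children belong to $F$}\\
\text{and are joined to $x$ by edges of $\mathcal T$.}
\end{gathered}
\end{equation}

We next define a set $\Gamma$. If $Y_T\in V_{n-1}$, let $\Gamma$ be the vertex set of the path in $\mathcal T$ from $Y_0$ to $Y_{T-1}$. Otherwise, let $\Gamma$ be the vertex set of the path in $\mathcal T$ from $Y_T$ to $Y_{T-1}$; together with the last step, this path forms a cycle.

In either case $Y$ has traversed every edge of the path in the stated direction. Append the step from $Y_{T-1}$ to $Y_T$. We get a sequence of $|\Gamma|$ steps, one from each vertex of $\Gamma$, whose total change of level is $-1$ or $0$. At least half of them go to a parent, so
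\[
|\Gamma\cap F|\ge|\Gamma|/2 .
\]

Let $F'$ be the smallest set that contains $\Gamma\cap F$ and contains both children of each of its elements that is not bad. By \eqref{eq:children}, $F'\subset F$. Each element of $F'$ that is not bad is the lower end of two edges of $\mathcal T$ with both ends in $F'$. Since $\mathcal T$ is a tree, there are fewer than $|F'|$ such edges. Hence at least half of $F'$ is bad.

The set $S=\Gamma\cup F'$ is connected, and $|S|\le|\Gamma\setminus F|+|F'|\le2|F'|$. So at least a quarter of $S$ is bad. In the first case $S$ contains $Y_0$. In the second case, by Lemma \ref{lem:skel}, there is $j\ge n$ such that $S$ meets $V_j$ and $|S|>g_j$.

\smallskip
\emph{Step 3: counting.}
The degrees in $\mathbb S$ are at most $5$, so a given vertex lies in at most $25^s$ connected sets of size $s$. If a quarter of such a set is bad, then at least $s/12$ of its vertices satisfy the same condition (B$i$). By \eqref{eq:prod}, this has probability at most $3\cdot2^s\eps^{s/12}$.

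Recall that $50\eps^{1/12}=\theta$. The probability that a given vertex lies in a connected set of size at least $s_0$, of which at least a quarter is bad, is therefore at most $3\sum_{s\ge s_0}\theta^s\le6\theta^{s_0}$. The vertex $Y_0$ is determined by the conditioning. Moreover $(5\theta)^{g_j}\le j^{-2}$, because $g_j\ge\gamma\log_5j$. Step 2 now gives
\[
\P(T<\infty)\le6\theta+\sum_{j\ge1}5^{g_j+1}\cdot6\theta^{g_j+1}
\le6\theta+30\theta\sum_{j\ge1}j^{-2}\le66\,\theta<\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Let $\mathcal R$ be the event that the walk is recurrent. On $\mathcal R$, all $\tau_n$ are finite.

At time $\tau_{n-1}$, no cell between levels $n-1$ and $n$ is touched. If more than $K$ of them are touched at time $\tau_n$, then the first $K$ excursions into untouched ones all failed to cross. Given $\Fcal_{\tau_{n-1}}$, this has probability at most $(1-\alpha)^K\le1/2$. Combining this with Lemma \ref{lem:escape}, we get for all large $n$
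\[
\P(\mathcal R\mid\Fcal_{\tau_{n-1}})\le\frac12+\frac12\cdot\frac12=\frac34
\qquad\text{on }\{\tau_{n-1}<\infty\}.
\]
By L\'evy's zero--one law, the left-hand side tends to $1$ a.s.\ on $\mathcal R$. Hence $\P(\mathcal R)=0$, and the walk is transient a.s.\ by Lemma \ref{lem:dich}.

The estimates used only ports at levels $1$ and higher and the cells containing them. They are not affected by a graph attached at $o$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Proofs of Corollary \ref{cor:class} and Theorem \ref{thm:univ}}

In Corollary \ref{cor:class}, (iii) implies (i) by Theorem P, and (i) trivially implies (ii). If (iii) fails, then $\Fam$ contains either a non-linear scheme, which satisfies \eqref{eq:ND}, or two linear schemes with different slopes. In both cases Theorem \ref{thm:main} shows that (ii) fails. \qed

\medskip
For Theorem \ref{thm:univ}, fix the skeleton with $\gamma=1$. In the homogeneous case a cell is just a finite graph with two marked sides, so there are only countably many graphs $G(H,m)$. List them as $G_0,G_1,\dots$, and form $G^*$ by identifying the vertex $o$ of $G_j$ with the vertex $j$ of $\Z_+$.

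Each $G_j$ is recurrent for simple random walk. So simple random walk on $G^*$ a.s.\ returns from every excursion into a $G_j$. Its steps along $\Z_+$ form a simple random walk on $\Z_+$, and hence $G^*$ is recurrent.

If $\bdelta$ is linear, Theorem P applies. Otherwise, one of the $G_j$ is the graph provided by Proposition \ref{prop:trans} for $\bdelta$. The rest of $G^*$ is attached to it at $o$, so the ERRW on $G^*$ is transient a.s. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:dich}]
Fix a vertex $y$, an edge $e$ at $y$, and $k\in\N$. At the $j$-th visit to $y$, each edge at $y$ has been traversed at most $2j$ times. If $e$ has so far been traversed at most $k$ times, the walk takes $e$ with conditional probability at least
\[
\frac{\min_{\ell\le k}f(\ell,e)}{\deg(y)\,f^*(2j)} .
\]
Since $f^*$ is non-decreasing and $\sum_\ell1/f^*(\ell)=\infty$, these bounds are not summable in $j$. By the conditional Borel--Cantelli lemma, it a.s.\ does not happen that $y$ is visited infinitely often while $e$ is traversed at most $k$ times. So, a.s., every neighbour of a vertex visited infinitely often is also visited infinitely often. The graph is connected, and the lemma follows.
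\end{proof}

The following standard comparison was used for \eqref{eq:prod}.

\begin{lemma}\label{lem:coup}
Consider a finite or infinite sequence of trials. Before its outcome is revealed, each trial receives a label from a finite set $S$. Suppose that, given the past and its label, each trial succeeds with probability at least $a>0$. Then, on an enlarged probability space, there are independent Bernoulli$(a)$ variables $(\xi_{x,j}\colon x\in S,\ j\in\N)$ with the following property: if $\xi_{x,j}=1$ and a $j$-th trial with label $x$ takes place, then that trial succeeds.
\end{lemma}

\begin{proof}
Suppose that the $j$-th trial with label $x$ has conditional success probability $a'\ge a$. If it fails, put $\xi_{x,j}=0$. If it succeeds, put $\xi_{x,j}=1$ with probability $a/a'$, using independent randomness, and $\xi_{x,j}=0$ otherwise. Each variable defined in this way is Bernoulli$(a)$ conditionally on everything that precedes it. Complete the array with independent Bernoulli$(a)$ variables.
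\end{proof}

\end{document}
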